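\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\pts}{\mathcal{P}_2}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Two-rich points of space curves: the sharp dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the Guth--Zahl bound on two-rich points depends on the degree of the curves. Consider $n$ space curves of degree at most $D$, in characteristic zero or in characteristic $p\geq n^{1/2}$, with at most $A$ of them on any irreducible surface of degree at most $5D^2$. We show that they have at most $\frac12D^2An+O(D^3n^{3/2})$ two-rich points, where the implied constant is absolute. Both terms are sharp, the second by an example in positive characteristic.

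We also give a bound that holds for all $n$ and $p$. Finally, if the exceptional surface is required to be doubly ruled, then the bound acquires a term linear in $n$, and we show that its coefficient must be exponential in $D$.
\end{abstract}

\section{Introduction}
Two distinct irreducible curves of degree at most $D$ share at most $D^2$ points. So if $\LL$ is a set of $n$ such curves, then the set $\pts(\LL)$ of points lying on two or more of them has size at most $D^2\binom n2$. General curves in a plane attain this bound. In three dimensions one expects far fewer two-rich points, unless a surface of low degree carries many of the curves. Guth and Katz \cite{GK} confirmed this for lines, and Guth and Zahl confirmed it for curves.

Throughout, $K$ is an algebraically closed field of characteristic $p$, and we write $p=\infty$ in characteristic zero. Curves over other fields are treated by passing to the algebraic closure.

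\begin{thm}[Guth--Zahl \cite{GZ}]\label{GZThm}
For each $D$ there are $c_1,C_1,C_2>0$ with the following property. If $\LL$ is a set of $n\leq c_1p^2$ irreducible curves of degree at most $D$ in $K^3$ and $A\geq C_1n^{1/2}$, then either $|\pts(\LL)|\leq C_2An$, or at least $A$ of the curves lie on an irreducible surface of degree at most $100D^2$.
\end{thm}

The constants come from quantifier elimination and an ascending chain argument, and \cite{GZ} gives no bound for them in terms of $D$. Our main result has absolute constants and no restriction on $n$. Put
\[
R=R(n,D,p)=\min\Big\{D^3n^{3/2}+\frac{D^3n^2}{p},\ \ D^2n^{5/3}\Big\}.
\]

\begin{thm}\label{mainThm}
There is an absolute constant $C$ with the following property. Let $\LL$ be a set of $n$ irreducible curves of degree at most $D$ in $K^3$, at most $A$ of which lie on any irreducible surface of degree at most $5D^2$. Then
\[
|\pts(\LL)|\leq \tfrac12D^2An+CR .
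\]
In particular, Theorem \ref{GZThm} holds with $c_1=1$, $C_1=4CD$, $C_2=D^2$, and $5D^2$ in place of $100D^2$.
\end{thm}

Curves in a plane show that the coefficient $\frac12D^2$ cannot be lowered. The powers of $D$ in $R$ are also needed, even if we take surfaces of much higher degree into account.

\begin{thm}\label{sharpThm}
There is an absolute constant $c>0$ with the following property. Fix $D,B\geq1$. Let $q\equiv-1\pmod D$ be a power of $p<\infty$ that is large in terms of $D$ and $B$, and let $q\leq n\leq q^3/D^3$. Then there is a set $\LL$ of $n$ irreducible curves of degree at most $D$ in $K^3$, at most $\log q$ of which lie on any irreducible surface of degree at most $B$, such that $|\pts(\LL)|\geq cD^3n^2/q$.
\end{thm}

By Dirichlet's theorem we may take $q=p$ for infinitely many primes. We then obtain $\Omega(R)$ two-rich points whenever $p^2\leq n\leq p^3/D^3$. This is $\Omega(D^3n^{3/2})$ at the lower end of the range and $\Omega(D^2n^{5/3})$ at the upper end. Likewise, any constants that work in Theorem \ref{GZThm} satisfy $C_2\geq D^2/2$ and $C_1C_2=\Omega(c_1^{1/2}D^3)$.

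These examples have positive characteristic. In characteristic zero we do not know whether $D^3$ is the right factor; it may be that $D^{3/2}$ suffices. We have also not optimized the number $5$. It cannot be lowered below $2$, since a general projection of the $(D,D)$ embedding of $\PP^1\times\PP^1$ has degree $2D^2$ and two rulings by curves of degree $D$.

Guth and Zahl also prove a structural form of their theorem. Let $\mc$ be a constructible subset of the Chow variety of irreducible curves of degree at most $D$ (see \cite[Sections 2--3]{GZ}). A surface $Z$ is \emph{doubly ruled by $\mc$} if each point in a dense open subset of $Z$ lies on two curves of $\mc$ contained in $Z$. They show that if $\LL\subset\mc$, then the surface in Theorem \ref{GZThm} can be taken to be doubly ruled by $\mc$, with all three constants now depending on the complexity of $\mc$ as well. We show that the whole cost of this refinement is a term linear in $n$, but that this cost is not polynomial in $D$.

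\begin{thm}\label{ruledThm}
Let $\mc$ be as above, of complexity at most $\kappa$.
\begin{itemize}
\item[(i)] There is a number $M=M(D,\kappa)$ with the following property. If $\LL\subset\mc$ is a set of $n$ curves, at most $A$ of which lie on any irreducible surface of degree at most $5D^2$ that is doubly ruled by $\mc$, then
\[
|\pts(\LL)|\leq\tfrac12D^2An+CR+Mn.
\]
\item[(ii)] If $\mc$ consists of all curves of degree at most $D$ and $p>5D^3$, then we can take $M=(2D)^{O(D)}$.
\item[(iii)] For this family over $\CC$, and for all large $D\equiv6\pmod 7$, we must have $M\geq e^{cD}$, where $c>0$ is absolute.
\end{itemize}
\end{thm}

\subsection{Proof sketch and main ideas}
The main problem is to control the points where two curves of degree at most $D$ cross on an irreducible surface $Z$ of degree $E>5D^2$. In \cite{GZ} this is done with a generalized flecnode polynomial, obtained by eliminating the parameters of the curves. We use linear algebra instead.

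We construct a polynomial $F(x,y)$ in two points of $Z$. Its degree in $x$ is only $T\approx D^2$, and it vanishes along the diagonal $x=y$ to some order $k>2TD$. If $x$ lies on a curve $\gamma\subset Z$ of degree at most $D$, then B\'ezout's theorem forces $F(x,\cdot)$ to vanish to order $k-TD$ along all of $\gamma$. If $x$ lies on two such curves, then $F(x,\cdot)$ vanishes at $x$ to order $2(k-TD)>k$. Hence the leading Taylor coefficients of $F$ along the diagonal vanish at every crossing. In characteristic zero we can arrange that $k\approx D^3$, and this gives a polynomial of degree $O(D^3E)$ that vanishes at the crossings but not on $Z$.

In positive characteristic we may be forced to use a much larger $k$. In that case the leading coefficients vanish at the crossings to high order, which leads to the bound $D^2n^{5/3}$. We also show that for $p\geq 5000DE$ this difficulty arises only on surfaces swept out by curves of degree at most $D/5$. These can be handled directly.

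\subsection{Previous work}
For lines, Koll\'ar \cite{Kollar} proved the Guth--Katz bound with explicit constants when $p>n^{1/2}$. We follow him in using the arithmetic genus of a complete intersection. Walsh \cite{Walsh} obtained bounds with optimal dependence on the total degree of the curves, in every dimension. His bounds measure concentration on varieties of arbitrary degree, whereas the issue here is the price of using only surfaces of degree $O(D^2)$. Recently Lewko \cite{Lewko} proved a Szemer\'edi--Trotter theorem over arbitrary fields, and Pham, Shen, Tran and Xue \cite{PSTX} built on it to bound the $r$-rich points of lines in three-space for $r\geq3$.

Differentiating a family of divisors that is very singular along the diagonal is an idea from the work of Ein, K\"uchle and Lazarsfeld on Seshadri constants \cite{EL,EKL}. Hwang \cite{Hwang} used these tools to count curves of given degree through a general point. The gaps in Section \ref{gapSec} are analogous to the non-classical order sequences of St\"ohr and Voloch \cite{SV}. The interpolation step in Section \ref{upperSec} is modeled on the Guruswami--Sudan decoder \cite{GS}. Lines on the Hermitian surface are a known source of incidence examples \cite{EH}, \cite[Example 35]{Kollar}, and we obtain Theorem \ref{sharpThm} by mapping them to a Fermat surface of lower degree.

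\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $X\leq CY$ for an absolute constant $C$. Any other dependence is shown by a subscript. The \emph{total degree} of a set of curves, or of an algebraic set, is the sum of the degrees of its members or of its irreducible components. We write $K[x]_{\leq a}$ for the polynomials of degree at most $a$ in $x=(x_1,x_2,x_3)$. For the forms of B\'ezout's theorem used below, see \cite{Fulton}.

\section{Curves in a complete intersection}
For a point $x$ on a reduced curve $\Gamma$, let $\delta_x(\Gamma)$ be the colength of $\OO_{\Gamma,x}$ in its normalization. If $x$ lies on two components, then $\delta_x\geq1$. If $\Gamma$ has multiplicity $m$ at $x$ and lies on a surface that is smooth at $x$, then $\delta_x\geq\binom m2$. The next lemma is a variant of \cite[Proposition 14]{Kollar}.

\begin{lemma}\label{genusLem}
Let $\Gamma\subset\PP^3$ be a reduced curve of degree $\Delta$ that lies on two surfaces of degrees $a$ and $b$ with no common component. Then $\sum_x\delta_x(\Gamma)\leq(a+b)\Delta$.
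\end{lemma}
\begin{proof}
Let $W$ be the scheme-theoretic intersection of the surfaces, and let $m=a+b-3$. The Koszul resolution gives $H^1(\OO_W(m))=0$. Since $\OO_W\to\OO_\Gamma$ is surjective and $\dim W=1$, also $H^1(\OO_\Gamma(m))=0$. The normalization of $\Gamma$ has at most $\Delta$ components, so
\[
0\leq\chi(\OO_\Gamma(m))=m\Delta+\chi(\OO_\Gamma)\leq m\Delta+\Delta-\sum_x\delta_x(\Gamma).\qedhere
\]
\end{proof}

If $f$ has degree $E$, let $H_f(a)$ be the dimension of the image of $K[x]_{\leq a}$ in $K[x]/(f)$. It is the sum of $\binom{j+2}2$ over the integers $j\geq0$ with $a-E<j\leq a$. Hence
\begin{equation}\label{hilbert}
\tfrac12e(a-e)^2\leq H_f(a)\leq\tfrac12E(a+2)^2\qquad\text{for every integer } 1\leq e\leq\min(a,E).
\end{equation}

\begin{lemma}\label{oneSurfaceLem}
Let $\LL$ be a set of irreducible curves of total degree $\Delta$. Then the curves lie on a surface of degree $O(\Delta^{1/2})$. If they lie on an irreducible surface $Z$ of degree $E$, then
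\[
|\pts(\LL)|\lesssim\Delta(E+\Delta/E).
\]
\end{lemma}
\begin{proof}
Vanishing on the curves imposes at most $(b+1)\Delta$ linear conditions on $K[x]_{\leq b}$. This gives the first claim. Together with \eqref{hilbert}, it also gives a polynomial of degree $b\lesssim E+\Delta/E$ that vanishes on the curves but not on $Z$. Now apply Lemma \ref{genusLem}.
\end{proof}

\section{Differentiating on a surface}\label{diffSec}
In Sections \ref{diffSec}--\ref{sparseSec} we fix an irreducible polynomial $f$ of degree $E$ with zero set $Z\subset K^3$. Since $K$ is perfect, some partial derivative of $f$ is non-zero, and therefore does not vanish identically on $Z$. We may assume that it is $f_3=\partial f/\partial x_3$. Let $U=\{x\in Z\colon f_3(x)\neq0\}$.

\subsection{Taylor coefficients}
The surface $U$ is smooth, and $x_1,x_2$ give local coordinates at each of its points. For a regular function $g$ on $U$, write its Taylor series at $x$ in these coordinates as
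\[
\sum_{\alpha\in\mathbb N^2}(\partial^\alpha g)(x)\,u^\alpha .
\]
The operators $\partial^\alpha$ are the Hasse derivatives. They make sense in every characteristic. Orders of vanishing will be measured on $Z$ rather than in $K^3$.

\begin{lemma}\label{denomLem}
If $g\in K[x]_{\leq a}$, then $f_3^{2|\alpha|}\partial^\alpha g$ agrees on $U$ with a polynomial of degree at most $a+2|\alpha|E$.
\end{lemma}
\begin{proof}
The increment $w$ of the third coordinate is determined by
\[
0=f(x_1+u_1,x_2+u_2,x_3+w)=\sum f_{\alpha,j}(x)u^\alpha w^j .
\]
Substitute $u=f_3(x)^2\tilde u$ and $w=f_3(x)\tilde w$, and divide by $f_3^2$. We obtain
\[
\tilde w=-\sum_{2|\alpha|+j\geq2}f_{\alpha,j}\,f_3^{2|\alpha|+j-2}\,\tilde u^\alpha\tilde w^j .
\]
The coefficient of $\tilde u^\alpha\tilde w^j$ on the right has degree at most $(2|\alpha|+j-1)E$. By induction on $|\beta|\geq 1$, the coefficient of $\tilde u^\beta$ in the series $\tilde w$ is a polynomial of degree at most $(2|\beta|-1)E$. So the coefficient of $\tilde u^\beta$ in each of $u_1,u_2,w$ has degree at most $2|\beta|E$. Substituting into $g$ proves the lemma.
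\end{proof}

\subsection{Order along the diagonal}
For a regular function $F(x,y)$ on $U\times U$, let $\ord F$ be its order of vanishing along the diagonal. Then $\ord F\geq k$ if and only if $(\partial_x^\alpha F)(x,x)$ vanishes identically for all $|\alpha|<k$. The same holds with $\partial_y$ in place of $\partial_x$. Applying $\partial_x^\alpha$ or $\partial_y^\alpha$ lowers $\ord F$ by at most $|\alpha|$.

We will also use the following equivalent description. Let $L=K(Z)$ be the function field, and regard $y=(y_1,y_2,y_3)$ as the generic point of $Z$. It is a smooth $L$-rational point of the surface $Z_L$. For $F\in L[x]$, the number $\ord F$ is the order of vanishing at $y$ of the restriction of $F$ to $Z_L$. Thus $\ord(FG)=\ord F+\ord G$, and $\ord F=\infty$ exactly when $f$ divides $F$. The ideal
\[
I_k=\{F\in L[x]\colon\ord F\geq k\}
\]
has codimension $\binom{k+1}2$ over $L$.

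\section{Crossings force extra vanishing}
\begin{defn}
A \emph{crossing} is a point that lies on two distinct irreducible curves of degree at most $D$ contained in $Z$.
\end{defn}

\begin{lemma}\label{doublingLem}
Let $F\in K[x,y]$ have degree at most $T$ in $x$, and suppose that $\ord F\geq k$. If $x_0\in U$ is a crossing, then $F(x_0,\cdot)$ vanishes at $x_0$ to order at least $2(k-TD)$.
\end{lemma}
\begin{proof}
We may assume that $k>TD$. Let $\gamma$ be one of the two curves through $x_0$, let $y_0\in\gamma\cap U$, and let $|\beta|<k-TD$. Then $(\partial_y^\beta F)(\cdot,y_0)$ is a polynomial of degree at most $T$ that vanishes at $y_0$ to order at least $k-|\beta|>TD$. By B\'ezout's theorem it vanishes on $\gamma$, and in particular at $x_0$.

Thus $F(x_0,\cdot)$ vanishes to order at least $k-TD$ at every point of $\gamma\cap U$. It is therefore divisible in $\OO_{Z,x_0}$ by $\phi^{k-TD}$, where $\phi$ is a local equation for $\gamma$. The same holds for a local equation $\phi'$ of the second curve. Since $\OO_{Z,x_0}$ is a unique factorization domain, $(\phi\phi')^{k-TD}$ divides $F(x_0,\cdot)$.
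\end{proof}

\begin{lemma}\label{leadingLem}
Let $F\in K[x,y]$ have degree at most $T$ in $x$ and at most $a$ in $y$. Suppose that $\ord F=k$, where $2TD<k<\infty$. Then there is a polynomial $Q$ of degree at most $T+a+2kE$ that does not vanish identically on $Z$, and that vanishes at each crossing in $U$ to order at least $(k-2TD)/(6DE)$.
\end{lemma}
\begin{proof}
Choose $\beta$ with $|\beta|=k$ so that $h(x)=(\partial_y^\beta F)(x,x)$ is not identically zero. By Lemma \ref{denomLem}, $Q=f_3^{2k}h$ is given by a polynomial of the stated degree.

Let $x_0\in U$ be a crossing, and let $i\geq0$ be an integer with $6iDE<k-2TD$. Each Taylor coefficient of $h$ of order $i$ at $x_0$ is a linear combination of numbers
\begin{equation}\label{mixed}
(\partial_x^\alpha\partial_y^{\beta'}F)(x_0,x_0),\qquad |\alpha|=j\leq i,\quad|\beta'|=k+i-j.
\end{equation}
The polynomial $f_3(x)^{2j}\partial_x^\alpha F$ has degree at most $T+2jE$ in $x$, and its order along the diagonal is at least $k-j$. By Lemma \ref{doublingLem}, the number \eqref{mixed} is zero provided that
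\[
k+i-j<2\big(k-j-(T+2jE)D\big).
\]
This is the inequality $i+j+4jDE<k-2TD$, which holds by the choice of $i$.
\end{proof}

\section{Constructing the auxiliary polynomial}
From here until the end of Section \ref{sparseSec} we assume that $E>5D^2$, and we set
\[
s=50D^2,\qquad t=20s,\qquad T=21s,\qquad k_0=44sD=2200D^3 .
\]
By \eqref{hilbert} with $e=5D^2$, we have $H_f(t)\geq\frac52\cdot995^2D^6>\binom{k_0+1}2$. So some element of $L[x]_{\leq t}$ lies in $I_{k_0}$ and is not divisible by $f$. We may therefore define
\begin{equation}\label{defk}
k=\min\{\ord g\colon g\in L[x]_{\leq t},\ \ord g\geq k_0\}<\infty .
\end{equation}
The coefficients of a polynomial attaining this minimum are rational functions of $y$, and we have no useful bound for their degrees. The next lemma supplies such a bound while keeping control of the order from above.

\begin{lemma}\label{siegelLem}
There is a polynomial $F\in K[x,y]$ of degree at most $T$ in $x$ and $O(kE)$ in $y$ such that $k\leq\ord F<2k$.
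\end{lemma}
\begin{proof}
Let $w(a,j)$ be the $L$-dimension of the image of $L[x]_{\leq a}$ in $L[x]/I_j$. Put $N_1=w(T,k)$ and $N_2=w(T,2k)$. We first show that
\begin{equation}\label{growth}
N_2\geq(1+21^{-3})N_1 .
\end{equation}
Take $g\in L[x]_{\leq t}$ of order $k$. Multiplication by $g$ maps $L[x]_{\leq s}$ into $I_k\cap L[x]_{\leq T}$, and $gh\in I_{2k}$ if and only if $h\in I_k$. Hence $N_2-N_1\geq w(s,k)$.

Next fix a monomial order that refines the order by degree. Then $w(a,k)$ counts the monomials of degree at most $a$ outside the initial ideal of $I_k$. The set of monomials outside this ideal is closed under taking divisors. Dividing each exponent by $21$ and rounding down sends its members of degree at most $T$ to members of degree at most $s$, and this map is at most $21^3$-to-one. So $N_1\leq21^3w(s,k)$, and \eqref{growth} follows.

Choose monomials $m_1,\ldots,m_{N_2}$ of degree at most $T$ that are linearly independent over $L$ modulo $I_{2k}$. We look for $F=\sum_jc_j(y)m_j(x)$, where each $c_j$ is the restriction to $Z$ of a polynomial of degree at most $a$. If some $c_j$ is non-zero, then $\ord F<2k$. The condition $\ord F\geq k$ is the linear system
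\[
\sum_jc_j\,f_3^{2|\alpha|}\partial^\alpha m_j=0,\qquad|\alpha|<k .
\]
It has rank at most $N_1$ over $L$, so it is equivalent to a subsystem of at most $N_1$ equations. By Lemma \ref{denomLem}, the entries are polynomials of degree at most $T+2kE\leq3kE$. Over $K$ we thus have $N_2H_f(a)$ unknowns and at most $N_1H_f(a+3kE)$ equations. By \eqref{hilbert} and \eqref{growth}, there is a non-zero solution when $a$ is a large absolute multiple of $kE$.
\end{proof}

\begin{prop}\label{QProp}
There is a polynomial $Q$ of degree $O(kE)$ that does not vanish identically on $Z$, and that vanishes at each crossing in $U$ to order at least $\mu=\lceil k/(132DE)\rceil$.
\end{prop}
\begin{proof}
Apply Lemma \ref{leadingLem} to the polynomial $F$ from Lemma \ref{siegelLem}. Since $2TD=\frac{21}{22}k_0$, we have $\ord F-2TD\geq k/22$.
\end{proof}

In particular, an irreducible surface of degree greater than $5D^2$ is never doubly ruled by curves of degree at most $D$.

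\section{Gaps come from rulings}\label{gapSec}
We now examine when the number $k$ in \eqref{defk} can exceed $k_0$.

\begin{lemma}\label{gapLem}
Suppose that $p\geq5000DE$ and $k>k_0$. Then $p<\infty$, and $Z$ contains infinitely many irreducible curves of degree at most $D/5$.
\end{lemma}
\begin{proof}
The extension $L/K(y_1,y_2)$ is separable, so $\partial/\partial y_1$ and $\partial/\partial y_2$ extend to derivations $\nabla_1,\nabla_2$ of $L$. They act on the coefficients of polynomials in $L[x]$, and hence on the local ring $\OO$ of $Z_L$ at $y$. This ring has regular parameters $u_i=x_i-y_i$, $i=1,2$. If $\phi\in\OO$ has order $m$ and leading form $\phi_m\in L[u_1,u_2]$, then
\begin{equation}\label{leadingForm}
\nabla_i\phi=-\partial\phi_m/\partial u_i+(\text{terms of order at least }m).
\end{equation}

Let $V=I_k\cap L[x]_{\leq t}$. Since $k>k_0$, no element of $L[x]_{\leq t}$ has order $k-1$. So \eqref{leadingForm} shows that $\nabla_iV\subset V$. Take the reduced echelon basis of $V$ with respect to the monomials. If $g$ belongs to this basis, then $\nabla_ig$ is an element of $V$ whose pivot coefficients are all zero, so $\nabla_ig=0$. Fix a basis element $g$ of order exactly $k$.

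Let $\phi$ be a prime factor of $g$ in $\OO$, of order $m\geq1$. Write $g=\phi^eh$ with $\phi\nmid h$. From $\nabla_ig=0$ we get $eh\nabla_i\phi=-\phi\nabla_ih$. If $e\neq0$ in $K$, then $\phi$ divides $\nabla_i\phi$. By \eqref{leadingForm}, both partial derivatives of $\phi_m$ are then zero, and Euler's identity gives $m=0$ in $K$. We conclude that $p<\infty$, and that $e\geq p$ or $m\geq p$.

The prime $\phi$ defines an integral curve $\Phi\subset Z_L$ through $y$, contained in $\{f=g=0\}$. Suppose that $m\geq p$ and that $\Phi$ remains reduced over $\bar L$. Since $t<200E$, Lemma \ref{genusLem} over $\bar L$ gives
\[
\binom p2\leq(t+E)tE\leq201000\,D^2E^2,
\]
which contradicts our hypothesis on $p$.

So either $e\geq p$ or $\Phi_{\bar L}$ is not reduced. In the latter case all components of $\Phi_{\bar L}$ have the same multiplicity, which is a positive power of $p$. In both cases $g$ vanishes to order at least $p$ along an irreducible curve in $Z_{\bar L}$ through $y$. By B\'ezout's theorem, this curve has degree at most $tE/p\leq D/5$.

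The points of $Z$ that lie on a curve of degree at most $D/5$ contained in $Z$ form a constructible set. We have shown that it contains the generic point, so it is dense.
\end{proof}

\section{Surfaces of high degree have few crossings}\label{sparseSec}
\begin{defn}
Let $\lambda\geq1$. We say that $Z$ is \emph{$\lambda$-sparse} if there is a set of \emph{exceptional} curves in $Z$, of total degree at most $\lambda E^2$, such that every other irreducible curve $\gamma\subset Z$ of degree at most $D$ contains at most $\lambda E\deg\gamma$ crossings.
\end{defn}

We will always declare the curves in $Z\setminus U$ to be exceptional. Their total degree is at most $E^2$, and any other curve $\gamma\subset Z$ has at most $E\deg\gamma$ points outside $U$. So we only need to count crossings in $U$.

\begin{lemma}\label{ruledSparseLem}
If $Z$ contains infinitely many irreducible curves of degree $d\leq D/5$, then $Z$ is $O(D^2)$-sparse.
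\end{lemma}
\begin{proof}
We work with projective closures. By choosing a curve in the Chow variety of $Z$, we obtain a smooth irreducible projective curve $B$ and an irreducible closed surface $X\subset B\times Z$ that maps onto both factors. Its fibers $X_\tau\subset Z$, for $\tau\in B$, are curves of degree at most $d$. Call an irreducible curve $\gamma\subset Z$ of degree at most $D$ \emph{horizontal} if some irreducible curve in $X$ maps onto both $B$ and $\gamma$. Otherwise call it \emph{vertical}.

Let $b=24dD$, so that $b<E$. Take any finite set of horizontal curves, and then take $bD+1$ general fibers $X_\tau$. Each of the chosen curves meets the union of these fibers in at least $bD+1$ distinct points. Since
\[
(bD+1)(b+1)d\leq4b^2dD<\binom{b+3}3,
\]
some surface of degree $b$ contains all of these fibers. By B\'ezout's theorem it contains the chosen curves, and it does not contain $Z$. Therefore the horizontal curves have total degree at most $bE$. We declare them to be exceptional.

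Call a point a \emph{base point} if it lies on every $X_\tau$. No curve $\gamma$ lies in every $X_\tau$, since then $X=B\times\gamma$. So each irreducible curve $\gamma$ contains at most $d\deg\gamma$ base points.

Suppose that $\gamma$ is vertical, that $x\in\gamma\cap U$ is not a base point, and that $x\in X_\tau$. We claim that $\gamma\subset X_\tau$. Near $x$, the curve $\gamma$ is cut out on $Z$ by one equation. Its preimage in $X$ therefore has a one-dimensional component through $(\tau,x)$. This component is not $B\times\{x\}$, so it maps onto $\gamma$. Since $\gamma$ is vertical, the component lies over $\tau$, and the claim follows.

Now let $\gamma$ be a vertical curve that meets $U$. By the claim, $\gamma\subset X_\tau$ for some $\tau$. Applying the claim to the second curve through a crossing, we see that each crossing in $\gamma\cap U$ is a base point, or lies on a horizontal curve, or lies on another component of $X_\tau$. There are at most $(2d+bE)\deg\gamma\lesssim D^2E\deg\gamma$ such points.
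\end{proof}

\begin{prop}\label{sparseProp}
An irreducible surface of degree $E>5D^2$ is $O(DE)$-sparse. If $p\geq5000DE$, then it is $O(D^3)$-sparse.
\end{prop}
\begin{proof}
Let $Q$ and $\mu$ be as in Proposition \ref{QProp}. Declare a curve to be exceptional if $Q$ vanishes along it to order greater than $\mu/2$. These curves have total degree at most $2E\deg Q/\mu\lesssim(k/\mu)E^2$.

Let $\gamma$ be a curve that is not exceptional, and let $\nu\leq\mu/2$ be the order of $Q$ along $\gamma$. For some $\alpha$ with $|\alpha|=\nu$, the polynomial $f_3^{2\nu}\partial^\alpha Q$ does not vanish identically on $\gamma$. It has degree at most $\deg Q+\mu E\lesssim kE$, and it vanishes to order at least $\mu/2$ at each crossing in $U$. So $\gamma\cap U$ contains $O((k/\mu)E\deg\gamma)$ crossings.

Thus $Z$ is $O(k/\mu)$-sparse, and $k/\mu\leq\min(k,132DE)$. This proves the first statement, and also the second when $k=k_0$. When $k>k_0$, the second statement follows from Lemmas \ref{gapLem} and \ref{ruledSparseLem}.
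\end{proof}

\section{Proving Theorem \ref{mainThm}}
We prove a decomposition that requires no hypothesis on the curves beyond their degree.

\begin{thm}\label{decompThm}
Let $\LL$ be a set of $n$ irreducible curves of degree at most $D$ in $K^3$. There are disjoint subsets $\LL_i\subset\LL$, each lying on an irreducible surface $Z_i$ of degree at most $5D^2$, such that all but $O(R)$ points of $\pts(\LL)$ belong to $\bigcup_i\pts(\LL_i)$.
\end{thm}
\begin{proof}
Let $\Delta\leq nD$ be the total degree of $\LL$. By Lemma \ref{oneSurfaceLem}, the curves lie on a union of irreducible surfaces $Z_1,Z_2,\ldots$ whose degrees $E_i$ have sum $O(\Delta^{1/2})$. Let $\LL_i$ consist of the curves that lie on $Z_i$ and on no earlier surface, and let $\Delta_i$ be their total degree. A curve $\gamma\in\LL_i$ meets the earlier surfaces in $O(\Delta^{1/2}\deg\gamma)$ points. So the number of two-rich points outside $\bigcup_i\pts(\LL_i)$ is $O(\Delta^{3/2})$, and $\Delta^{3/2}\leq R$.

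It remains to discard the indices with $E_i>5D^2$. Suppose that $Z_i$ is $\lambda_i$-sparse. The curves of $\LL_i$ that are not exceptional contain at most $\lambda_iE_i\Delta_i$ points of $\pts(\LL_i)$. The exceptional curves in $\LL_i$ have total degree at most $\min(\Delta_i,\lambda_iE_i^2)$, so by Lemma \ref{oneSurfaceLem} they meet one another in $O(\lambda_iE_i\Delta_i)$ points. We may also apply Lemma \ref{oneSurfaceLem} to all of $\LL_i$. Together these estimates give
\[
|\pts(\LL_i)|\lesssim\Delta_i(E_i+N_i),\qquad N_i=\min(\Delta/E_i,\ \lambda_iE_i).
\]
By Proposition \ref{sparseProp} we can always take $\lambda_i\lesssim DE_i$, and so
\[
N_i\lesssim(\Delta/E_i)^{2/3}(DE_i^2)^{1/3}\leq Dn^{2/3}.
\]
If $p\geq5000DE_i$, then we can take $\lambda_i\lesssim D^3$, and so $N_i\lesssim(D^3\Delta)^{1/2}\leq D^2n^{1/2}$. If $p<5000DE_i$, then $N_i\leq\Delta/E_i\lesssim D^2n/p$. In every case $N_i\lesssim R/(nD)$. Since $\sum\Delta_i\leq nD$ and $\sum\Delta_iE_i\lesssim\Delta^{3/2}$, the discarded indices contribute $O(R)$ points.
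\end{proof}

Under the hypothesis of Theorem \ref{mainThm}, each $\LL_i$ has at most $A$ members. Hence
\[
\sum_i|\pts(\LL_i)|\leq\sum_iD^2\binom{|\LL_i|}2\leq\tfrac12D^2An,
\]
which gives the stated bound. If $n\leq p^2$ and $A\geq4CDn^{1/2}$, then $CR\leq2CD^3n^{3/2}\leq\frac12D^2An$. This completes the proof of Theorem \ref{mainThm}.

\section{Examples on Fermat surfaces}
In this section we prove Theorem \ref{sharpThm}. Asymptotic notation refers to $q\to\infty$ with $D$ and $B$ fixed.

The Hermitian surface $H=\{\sum_{i=0}^3x_i^{q+1}=0\}\subset\PP^3$ has $(q^3+1)(q^2+1)$ points and $(q^3+1)(q+1)$ lines defined over $\mathbb F_{q^2}$. Each of these lines contains $q^2+1$ of the points, and each of the points lies on $q+1$ of the lines; see \cite[Example 35]{Kollar}. The map $\pi\colon[x_i]\mapsto[x_i^D]$ sends $H$ to the smooth Fermat surface of degree $(q+1)/D$, and it sends lines to irreducible curves of degree at most $D$. Its fibers are the orbits of the group $G$ of order $D^3$ that multiplies the coordinates by $D$-th roots of unity. Since $D$ divides $q+1$, this group permutes our points and lines. Let $\mathcal M$ be the set of images of the lines. Two lines have the same image exactly when they lie in the same $G$-orbit.

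A line preserved by a non-trivial element of $G$ is spanned by two fixed points of that element. The surface $H$ contains no coordinate point and no line in a coordinate plane. So such a line must join two of the $6(q+1)$ points where $H$ meets the coordinate lines. Thus only $O(q^2)$ lines have a non-trivial stabilizer, and $|\mathcal M|=(1+o(1))q^4/D^3$.

Call an incident point-line pair $(x,\ell)$ \emph{bad} if $x\in g\ell$ for some non-trivial $g\in G$. A line with trivial stabilizer belongs to fewer than $D^3$ bad pairs, so there are $O_D(q^4)$ bad pairs in all. Hence all but $O_D(q^3)$ points belong to at least $r=\lceil q/2\rceil$ pairs that are not bad. The corresponding lines through such a point have distinct images. It follows that at least $(1-o(1))q^5/D^3$ points lie on $r$ or more curves of $\mathcal M$.

Let $\LL$ be a uniformly random $n$-element subset of $\mathcal M$, and put $\theta=n/|\mathcal M|\leq(1+o(1))/q$. Fix $r$ curves through one of the above points, and let $X$ be the number of them that are selected. Then $\mathbb E\binom X3\leq\frac{r\theta}3\,\mathbb E\binom X2\leq\frac14\mathbb E\binom X2$, and so
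\[
\Pr(X\geq2)\geq\mathbb E\binom X2-2\,\mathbb E\binom X3\geq\frac12\,\mathbb E\binom X2\gtrsim(q\theta)^2 .
\]
Therefore $\mathbb E|\pts(\LL)|\gtrsim q^7\theta^2/D^3\gtrsim D^3n^2/q$.

An irreducible surface of degree at most $B$ is not our Fermat surface, so it contains at most $B(q+1)$ curves of $\mathcal M$. The probability that at least $j$ of them are selected is at most $(2B)^j/j!$. If the surface contains more than $B^2$ curves, then it is determined by any $B^2+1$ of them. So only $q^{O_B(1)}$ surfaces need to be considered. Taking $j=\lceil\log q\rceil$, we see that the probability that some surface contains more than $\log q$ selected curves is smaller than any fixed power of $1/q$. Since $|\pts(\LL)|\leq D^2n^2$ always, this event makes a negligible contribution to the expectation. Hence some choice of $\LL$ has both required properties. Choosing a general plane at infinity completes the proof.

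\section{Doubly ruled surfaces}
In this section we prove Theorem \ref{ruledThm}. We apply Theorem \ref{decompThm}. The surfaces $Z_i$ that are doubly ruled by $\mc$ contribute at most $\frac12D^2An$ points, as before. For (i) and (ii), it therefore suffices to show that $|\pts(\LL)|\leq M|\LL|$ whenever $\LL\subset\mc$ lies on an irreducible surface $Z$ of degree $E\leq5D^2$ that is not doubly ruled by $\mc$.

We will use the following observation. If $Y$ is an algebraic set of dimension at most one and total degree $M_0$, then
\begin{equation}\label{inY}
|\pts(\LL)\cap Y|\leq DM_0|\LL| .
\end{equation}
Indeed, each point counted on the left lies on a curve $\gamma\in\LL$ and on a component of $Y$ other than $\gamma$.

Let $Y_Z$ be the set of points that lie on two distinct curves of $\mc$ contained in $Z$. By Chevalley's theorem, in the uniform form stated in \cite[Section 2]{GZ}, this set is constructible of complexity $O_{D,\kappa}(1)$. It contains no dense open subset of $Z$, so its closure has dimension at most one and total degree $O_{D,\kappa}(1)$. Part (i) now follows from \eqref{inY}.

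\subsection{Describing a curve with few parameters}\label{upperSec}
We turn to (ii). By (i), we may assume that $D$ is large. We have $E>D$, since otherwise $Z$ would be doubly ruled by its general plane sections. We use the notation of Section \ref{diffSec}. By \eqref{inY}, we may ignore the curves contained in $Z\setminus U$. The point of the argument is that a curve on $Z$ can be located with only $O(D)$ parameters.

\begin{lemma}\label{paramLem}
Let $h=21D$. There is a list of $D^{O(1)}$ polynomials $G(\bz,x)$ on $K^{3h}\times K^3$, of degree $D^{O(1)}$, with the following property. For each $\gamma\in\LL$ there are $G$ in the list and $\bz_\gamma\in K^{3h}$ such that $G(\bz_\gamma,\cdot)$ vanishes on $Z$ to order exactly one along $\gamma$.
\end{lemma}
\begin{proof}
Let $r=\lceil D/20\rceil$, so that $hr>D^2$ and $h\binom{r+1}2<\binom{D+3}3$. For $\bz=(z_1,\ldots,z_h)\in U^h$, consider the condition that $g\in K[x]_{\leq D}$ vanishes to order at least $r$ at each $z_i$. By Lemma \ref{denomLem}, this is a linear system whose matrix $\Lambda(\bz)$ has polynomial entries of degree $D^{O(1)}$. Let $\bz_\gamma$ consist of $h$ distinct points of $\gamma\cap U$. The kernel of $\Lambda(\bz_\gamma)$ is non-zero, and by B\'ezout's theorem all its elements vanish on $\gamma$.

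For each possible rank $\rho$, choose general constant matrices $S,S'$ such that $S\Lambda(\bz)S'$ has size $\rho\times(\rho+1)$. Let $v(\bz)$ be the vector of its signed maximal minors, and let $g_\rho(\bz,\cdot)$ be the polynomial with coefficient vector $S'v(\bz)$. Since $\LL$ is finite, $g_\rho(\bz_\gamma,\cdot)$ is a non-zero element of the kernel whenever $\Lambda(\bz_\gamma)$ has rank $\rho$. Its degree is less than $E$, so its order $e$ along $\gamma$ satisfies $1\leq e\leq DE<p$. Consequently one of its derivatives of order $e-1$ has order exactly one along $\gamma$. We take as our list the polynomials $f_3(x)^{2|\alpha|}\partial_x^\alpha g_\rho(\bz,x)$ with $|\alpha|<DE$.
\end{proof}

Fix $G$ in the list and one of the two first-order derivatives $\partial$ on $U$. Suppose that $x\in U$, $G(\bz,x)=0$, and $\partial G(\bz,x)\neq0$. Then $Z\cap\{G(\bz,\cdot)=0\}$ is a smooth curve near $x$. Let $\gamma(\bz,x)$ be its irreducible component through $x$, which has degree at most $b=E\deg G$. Let $\Sigma$ be the set of such pairs $(\bz,x)$ for which $\deg\gamma(\bz,x)\leq D$.

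We claim that $\Sigma$ is an open subset of an algebraic set defined by equations of degree $D^{O(1)}$. Put $m=b^2$. The restrictions of $K[x]_{\leq m}$ to an irreducible curve of degree $d\leq b$ form a space of dimension between $md+1-\binom{d-1}2$ and $md+1$. (The lower bound follows by projecting birationally to a plane.) So $d\leq D$ if and only if this dimension is at most $mD+1$. By B\'ezout's theorem, the dimension equals the rank of the map that sends a polynomial to its Taylor expansion to order $mb$ along the curve at $x$. After we clear denominators, the entries of this map are polynomials in $(\bz,x)$ of degree $D^{O(1)}$. This follows from the substitution in Lemma \ref{denomLem}, applied to the two equations $f=G=0$, with their Jacobian minor $\pm f_3\,\partial G$ in place of $f_3$. The rank condition is the vanishing of minors of size $mD+2$, and the claim follows.

Given two such sets $\Sigma$ and $\Sigma'$, consider the triples $(\bz,\bz',x)$ for which $(\bz,x)\in\Sigma$, $(\bz',x)\in\Sigma'$, and the two corresponding curves are distinct. The last condition is open, since it says that some Taylor coefficient of $G'(\bz',\cdot)$ along $\gamma(\bz,x)$ is non-zero. So these triples form an open subset of an algebraic set in $K^{6h+3}$ defined by equations of degree $D^{O(1)}$. By B\'ezout's inequality, the closure of this subset has total degree $D^{O(D)}$. The projection of the subset to the $x$ coordinate lies in $Y_Z$. Hence the closure of the projection has dimension at most one and total degree $D^{O(D)}$.

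Let $Y$ be the union of these closures over the $D^{O(1)}$ choices of $\Sigma$ and $\Sigma'$. By Lemma \ref{paramLem}, for each $\gamma\in\LL$ there is a set $\Sigma$ that contains $(\bz_\gamma,x)$, with $\gamma(\bz_\gamma,x)=\gamma$, for all but $D^{O(1)}$ points $x\in\gamma$. Thus all but $D^{O(1)}|\LL|$ points of $\pts(\LL)$ lie in $Y$. Part (ii) follows from \eqref{inY}.

\subsection{A surface with exponentially many isolated curves}
Finally we prove (iii). Write $D=7g-8$, with $g$ large. Let $X\subset\PP^g$ be a complex K3 surface of degree $2g-2$ whose Picard group is generated by the hyperplane class $H$; see \cite{Huybrechts}. Let $B\in|2H|$ be a general curve. It is smooth, has genus $4g-3$, and spans $\PP^g$. Choose $2g$ general points $z_{i,j}\in B$, where $1\leq i\leq g$ and $j\in\{0,1\}$, and call them \emph{marked}. Since $\dim|2H|=4g-3\geq2g$, they impose independent conditions on $|2H|$, and so they are also general points of $X$.

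Consider the linear system of divisors in $|4H|$ through the marked points. It contains $B+|2H|$. Since $H^1(X,2H)=0$, it cuts out on $B$ the marked points together with a complete linear system of degree $14g-16$, which is very ample. So its base scheme is exactly the reduced set of marked points. It therefore defines a morphism on the blow-up of $X$ at these points, and this morphism is injective away from the exceptional curves. The image $X'$ has degree $16(2g-2)-2g\leq5D$.

\begin{lemma}\label{finiteLem}
The surface $X'$ contains only finitely many irreducible curves of degree at most $D$.
\end{lemma}
\begin{proof}
Let $\gamma\neq B$ be an irreducible curve in $|aH|$, with multiplicity $m_z$ at the marked point $z$. Its image has degree $4a(2g-2)-\sum m_z$, and $\sum m_z\leq\gamma\cdot B=2a(2g-2)$. If the image has degree at most $D$, then $a=1$ and $\sum m_z\geq g$. So $\gamma$ is cut out by a hyperplane whose intersection with $B$ contains a divisor of degree $g$ supported on the marked points. There are finitely many such divisors. In characteristic zero, general points of a curve taken with prescribed multiplicities impose independent conditions on a linear system, by the non-vanishing of the Wronskian. Hence each divisor determines a single hyperplane.
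\end{proof}

For $I\in\{0,1\}^g$, let $\gamma_I$ be the hyperplane section of $X$ through the points $z_{i,I_i}$. It is irreducible, it contains no other marked point, and its image in $X'$ has degree $D$.

By the general position theorem \cite[Chapter III, \S1]{ACGH}, a general subspace of codimension two meets $X$ in $2g-2$ points, any $g-1$ of which are linearly independent. We use two consequences. First, the span of at most $g-2$ general points of $X$ contains no further point of $X$. Second, if $I\neq J$, then a general pair of hyperplanes arises from some choice of the points defining $\gamma_I$ and $\gamma_J$. So these two curves meet in $2g-2$ distinct points, and we can pick one, $w_{IJ}$, that is not marked.

Suppose that $I'$ satisfies $I'_i\neq I_i=J_i$ for at least two indices $i$. Then at most $g-2$ of the points defining $\gamma_{I'}$ are used by $I$ or $J$, and their span avoids $w_{IJ}$. The remaining points defining $\gamma_{I'}$ are general and independent of $w_{IJ}$. Therefore $w_{IJ}\notin\gamma_{I'}$.

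A random triple $(I,J,I')$ fails this condition with probability at most $(g+1)(3/4)^{g-1}$. Since $1.05^3\cdot\frac34<1$, for large $g$ there are $n=\lfloor1.05^g\rfloor$ vectors such that every ordered triple of them satisfies the condition. The corresponding $\binom n2$ points $w_{IJ}$ are distinct.

Project $X'$ generically to $\PP^3$ and choose a general affine chart. We obtain a set $\LL$ of $n$ curves of degree at most $D$ with $|\pts(\LL)|\geq\binom n2$, lying on an irreducible surface $Z$ of degree at most $5D$. The projection is finite and birational, so Lemma \ref{finiteLem} shows that $Z$ is not doubly ruled by curves of degree at most $D$. Any other irreducible surface of degree at most $5D^2$ contains at most $25D^3$ curves of $\LL$. Thus any admissible value of $M$ satisfies
\[
\binom n2\leq\tfrac{25}2D^5n+CD^3n^{3/2}+Mn .
\]
For large $D$ this gives $M\geq n/3\geq e^{cD}$, and the proof of Theorem \ref{ruledThm} is complete.

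\end{document}
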